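\documentclass[a4paper,12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exa}[lemma]{Example}

\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\Go}{\mathfrak{G}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\lm}{\lambda_{\min}}

\title{An elementary classification of fat Hoffman graphs
with smallest eigenvalue at least $-1-\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short computer-free proof of the classification,
due to Munemasa, Sano, and Taniguchi, of fat Hoffman graphs with smallest
eigenvalue at least $-1-\tau$, where $\tau$ is the golden ratio.
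The proof also corrects their list. There are $39$ fat
$(-1-\tau)$-irreducible Hoffman graphs, not $37$, and $20$ of them are
maximal, not $18$. If $\mathcal{H}$ consists of these $20$, then every fat
Hoffman graph with smallest eigenvalue at least $-1-\tau$ is an
$\mathcal{H}$-line graph, and no member of $\mathcal{H}$ can be omitted.
\end{abstract}

\section{Introduction}

P.~J.~Cameron, J.~M.~Goethals, J.~J.~Seidel, and E.~E.~Shult \cite{CGSS}
showed that the graphs with smallest eigenvalue at least $-2$ are governed by
root systems. A.~J.~Hoffman \cite{Hoffman} went below $-2$ by attaching large
cliques to graphs. R.~Woo and A.~Neumaier \cite{WN} replaced each such clique
by a single fat vertex, and so arrived at Hoffman graphs, their special
graphs, and $\mathcal{H}$-line graphs. With these tools they treated the bound
$-1-\sqrt2$. The bound $-3$ was taken up by H.~J.~Jang, J.~Koolen,
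A.~Munemasa, and T.~Taniguchi \cite{JKMT}.

Between these bounds lies $-1-\tau$, where $\tau=\frac{1+\sqrt5}{2}$.
A.~Munemasa, Y.~Sano, and T.~Taniguchi \cite{MST} defined irreducibility and
showed that finitely many irreducible Hoffman graphs account for all fat
Hoffman graphs with smallest eigenvalue at least $-1-\tau$. The main step is a
classification of edge-signed graphs with smallest eigenvalue at least
$-\tau$. It is done by computer up to seven vertices, and then by an induction
that uses several families of forbidden subgraphs. The passage back to Hoffman
graphs is left to the reader.

Later work reaches further, but does not shorten this step. The special graphs
of fat Hoffman graphs with smallest eigenvalue greater than $-3$ were
described in \cite{MST2} and by G.~Greaves, J.~Koolen, A.~Munemasa, Y.~Sano,
and T.~Taniguchi \cite{GKMST}, the latter using root systems and an
enumeration of exceptional graphs. Recently, C.~Chen, H.~Cha, H.~Shan, and
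M.~Liu \cite{CCSL} treated unsigned graphs with smallest eigenvalue at least
$-\tau$, again by checking all connected graphs with at most seven vertices
and then using induction. For unsigned graphs, see also D.~Cvetkovi\'c and
D.~Stevanovi\'c \cite{CS}.

In this paper, we replace both the search and the induction by one
observation. The path on four vertices has the eigenvector
$(1,-\tau,\tau,-1)$ for the eigenvalue $-\tau$. As $\tau$ is irrational, any
further vertex must be adjacent to both ends of the path or to neither, and
likewise for the two middle vertices. The same argument disposes of slim
vertices with two fat neighbors. We obtain the complete list of fat
$(-1-\tau)$-irreducible Hoffman graphs (Theorem~\ref{thm:39}) and the
description by $\mathcal{H}$-line graphs (Theorem~\ref{thm:line}).
These are Theorems~3.17 and~3.18 of \cite{MST}, with a necessary correction:
two graphs are missing there, so the numbers $37$ and $18$ must be replaced by
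$39$ and $20$ (Remark~\ref{rem:count}).

Our proofs use no result from the papers above, but they borrow some ideas.
The reduction to special graphs, the $\mathcal{Q}$-graphs, and the addition of
a fat vertex to a $\mathcal{Q}$-graph come from \cite{MST}. The parity
condition on cycles appears in \cite{GKMST,MST2}. Extending a null vector of a
principal submatrix by zeros is a standard device. Sorting vertices by their
neighbors on a four-vertex path is familiar from the theory of $P_4$-sparse
graphs \cite{GV,JO}.

\section{Preliminaries}

Graphs are finite, simple, and non-empty, and subgraphs are always induced.
We write $\mathbf{e}_x$ for a standard basis vector. We often use
$\tau^2=\tau+1$, and the fact that $\mathbf{w}^TG\mathbf{w}=0$ implies
$G\mathbf{w}=\mathbf{0}$ when $G$ is positive semidefinite.

\subsection{Hoffman graphs and eigenvalues}

\begin{defi}
A \emph{Hoffman graph} $\Ho$ is a graph whose vertices are labeled
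\emph{slim} or \emph{fat}, so that each fat vertex has at least one neighbor
and all its neighbors are slim. Isomorphisms and subgraphs respect the labels.
Let $V^s(\Ho)$ be the set of slim vertices, and let $N^f(x)$ be the set of fat
neighbors of a slim vertex $x$. We call $x$ \emph{light} if $|N^f(x)|=1$ and
\emph{heavy} if $|N^f(x)|=2$. We call $\Ho$ \emph{fat} if no $N^f(x)$ is
empty, and \emph{light} if all its slim vertices are light.

If $A$ is the adjacency matrix of $\Ho$, then $\lm(\Ho)$ denotes the smallest
eigenvalue of the matrix $B(\Ho)$ with entries
\[
B(\Ho)_{xy}=A_{xy}-|N^f(x)\cap N^f(y)| \qquad (x,y\in V^s(\Ho)).
\]
\end{defi}

For a non-empty set $W$ of slim vertices, let $\langle W\rangle$ be the
subgraph formed by $W$ and all fat neighbors of vertices of $W$. Then
$B(\langle W\rangle)$ is a principal submatrix of $B(\Ho)$, so
$\lm(\langle W\rangle)\ge\lm(\Ho)$.

\begin{exa}
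We keep three names from \cite{MST}. The Hoffman graph $\Ho_{\rm II}$ has a
single slim vertex, which is heavy. Each of $\Ho_{\rm XVI}$ and
$\Ho_{\rm XVII}$ has two slim vertices, one heavy and one light. In
$\Ho_{\rm XVI}$ they are adjacent and share no fat neighbor. In
$\Ho_{\rm XVII}$ they are non-adjacent and share one. The matrices $B$ are
$(-2)$ and $\left(\begin{smallmatrix}-2&\pm1\\ \pm1&-1\end{smallmatrix}\right)$,
with smallest eigenvalues $-2$ and $-1-\tau$.
\end{exa}

\subsection{Decompositions of Hoffman graphs}

\begin{defi}
Suppose that $V^s(\Ho)$ is partitioned into $V_1,\dots,V_n$, and that
$B(\Ho)_{xy}=0$ whenever $x$ and $y$ lie in different parts. Then the
\emph{summands} $\Ho^i=\langle V_i\rangle$ form a \emph{decomposition} of
$\Ho$, written $\Ho=\biguplus_{i=1}^n\Ho^i$. If this is possible only for
$n=1$, then $\Ho$ is \emph{indecomposable}.
\end{defi}

This is the usual definition, since $B(\Ho)_{xy}=0$ says that $x$ and $y$ have
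exactly one common fat neighbor if they are adjacent, and none otherwise.
As $B(\Ho)$ is block diagonal, $\lm(\Ho)=\min_i\lm(\Ho^i)$.

\begin{defi}
Let $\lm(\Ho)\ge\alpha$. We call $\Ho$ \emph{$\alpha$-reducible} if it is a
subgraph of some $\Ho'=\Ho^1\uplus\Ho^2$ in which both summands have smallest
eigenvalue at least $\alpha$ and both meet $V^s(\Ho)$. Otherwise $\Ho$ is
\emph{$\alpha$-irreducible}.

Given a set $\mathcal{H}$ of Hoffman graphs, taken up to isomorphism, an
\emph{$\mathcal{H}$-line graph} is a subgraph of some $\biguplus_i\Go^i$ with
every $\Go^i$ in $\mathcal{H}$.
\end{defi}

Taking $\Ho'=\Ho$ shows that an $\alpha$-irreducible Hoffman graph is
indecomposable.

\subsection{The special graphs of Hoffman graphs}

An \emph{edge-signed graph} $\s$ is a graph whose edges are divided into
$(+)$-edges and $(-)$-edges. Its signed adjacency matrix is $M(\s)$, with
smallest eigenvalue $\lm(\s)$. Passing to a subgraph cannot decrease $\lm$.
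\emph{Switching} at a vertex reverses the signs of the edges at that vertex,
and preserves the eigenvalues. By switching, all edges of a tree can be made
$(+)$-edges.

\begin{defi}
The \emph{special graph} $\s(\Ho)$ has vertex set $V^s(\Ho)$. Distinct
vertices $x,y$ form a $(+)$-edge if $B(\Ho)_{xy}>0$, and a $(-)$-edge if
$B(\Ho)_{xy}<0$.
\end{defi}

This agrees with the definition in \cite{MST} unless two slim vertices share
two fat neighbors, which Lemma~\ref{lm:heavy} will exclude in our setting.
The components of $\s(\Ho)$ give a decomposition of $\Ho$, and $\Ho$ is
indecomposable exactly when $\s(\Ho)$ is connected.

\begin{defi}
A partition of the vertices of an edge-signed graph into classes is
\emph{admissible} if every $(-)$-edge lies within a class and no $(+)$-edge
does.
\end{defi}

\begin{lemma}\label{lm:light}
For a light Hoffman graph $\Ho$, let $\pi$ be the partition of $V^s(\Ho)$ into
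the neighborhoods of the fat vertices. Then $B(\Ho)=M(\s(\Ho))-I$. Up to
isomorphism, $\Ho\mapsto(\s(\Ho),\pi)$ is a bijection from light Hoffman
graphs to edge-signed graphs equipped with an admissible partition. Light
subgraphs correspond to restrictions to subsets of the vertices.
\end{lemma}

\begin{proof}
The diagonal entries of $B(\Ho)$ are $-1$. For $x\ne y$, the entry
$B(\Ho)_{xy}$ is $A_{xy}-1\in\{-1,0\}$ if $x,y$ are in the same class, and
$A_{xy}\in\{0,1\}$ otherwise. So $B(\Ho)=M(\s(\Ho))-I$ and $\pi$ is
admissible. Conversely, given any admissible partition, take one fat vertex
for each class. The same formulas then determine $A_{xy}\in\{0,1\}$ uniquely.
Finally, the light subgraphs are precisely the subgraphs $\langle W\rangle$.
\end{proof}

\section{Main Results}

\subsection{Edge-signed graphs with smallest eigenvalue at least $-\tau$}

\begin{defi}
An edge-signed graph is a \emph{$\mathcal{Q}$-graph} with \emph{core} $K$ if
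$K$ is a clique of $(+)$-edges with $|K|\ge2$, and the other vertices, if any,
are pendant vertices attached to distinct vertices of $K$. The pendant edges
may have either sign.
\end{defi}

We also need the following graphs. The vertices of the path $P_n$ and the
cycle $C_n$ are numbered $1,\dots,n$ in order.
\begin{itemize}
\item $C_4^+$ is $C_4$ with a vertex $5$ adjacent to $1$, $3$, and $4$.
\item The \emph{gem} and the \emph{wheel} are $P_4$ and $C_5$, respectively,
with one more vertex adjacent to all others.
\item The \emph{sun} is a triangle $u_1u_2u_3$ with three further vertices
$v_1,v_2,v_3$, where $v_i$ is adjacent just to the $u_j$ with $j\ne i$.
\item $F_{m,s,t}$ consists of disjoint cliques of sizes $m,s,t\ge1$, together
with all edges from the first clique to the other two.
\end{itemize}

\begin{lemma}\label{lm:F}
Let $s\le t$, and let all edges of $F_{m,s,t}$ be $(+)$-edges. Then
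$\lm(F_{m,s,t})\ge-\tau$ if and only if
\begin{equation}\label{eq:F}
m=s=1\qquad\text{or}\qquad (m,s,t)\in\{(2,1,1),\,(1,2,2),\,(1,2,3)\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=M(F_{m,s,t})$ and $\rho_k=1+(\tau-1)/k$. If the entries of $\mathbf{w}$
have sums $x,y,z$ on the three cliques, then
\begin{align*}
\mathbf{w}^T(M+\tau I)\mathbf{w}
&=(\tau-1)\|\mathbf{w}\|^2+x^2+y^2+z^2+2x(y+z)\\
&\ge\rho_mx^2+\rho_sy^2+\rho_tz^2+2x(y+z),
\end{align*}
with equality when $\mathbf{w}$ is constant on each clique. Minimizing over
$y$ and $z$ shows that $M+\tau I$ is positive semidefinite if and only if
$\rho_s^{-1}+\rho_t^{-1}\le\rho_m$. This holds for $m=s=1$, since
$\rho_1=\tau$ and $\rho_t>1$. To three decimals,
\[
\rho_1,\rho_2,\rho_3=1.618,\ 1.309,\ 1.206,\qquad
\rho_1^{-1},\dots,\rho_4^{-1}=0.618,\ 0.764,\ 0.829,\ 0.866.
\]
So the inequality holds for the three triples in \eqref{eq:F}, and fails for
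$(3,1,1)$, $(2,1,2)$, $(1,3,3)$, and $(1,2,4)$. As $\rho_k$ is decreasing, it
fails for all remaining triples.
\end{proof}

\begin{lemma}\label{lm:rules}
Let $\s$ be an edge-signed graph with an admissible partition and with
$\lm(\s)\ge-\tau$. Then its underlying graph $\Gamma$ has the following
properties.
\begin{itemize}
\item[{\rm (i)}] It contains no claw $K_{1,3}$.
\item[{\rm (ii)}] In every induced cycle, the number of $(+)$-edges is odd and
at least three. In particular, no $(-)$-edge lies in a triangle.
\item[{\rm (iii)}] If $abcd$ is an induced path and $x$ is any other vertex,
then $x$ is adjacent to both or neither of $a,d$, and to both or neither of
$b,c$.
\item[{\rm (iv)}] If it contains $F_{m,s,t}$ with $s\le t$, then
\eqref{eq:F} holds. In particular, it contains no $F_{2,1,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M=M(\s)$, so that $G=M+\tau I$ is positive semidefinite.

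(i) A claw, with any signs, has the eigenvalue $-\sqrt3<-\tau$.

(ii) If an induced $n$-cycle has an even number of $(+)$-edges, give its
vertices values $\pm1$ that change exactly across the $(+)$-edges. Extended by
zeros, this gives $\mathbf{w}^TG\mathbf{w}=n\tau-2n<0$, which is impossible.
If it has just one $(+)$-edge, then the path of $(-)$-edges puts both ends of
that edge in one class, which is also impossible.

(iii) Switch so that $ab$, $bc$, $cd$ are $(+)$-edges, and let
$\mathbf{w}=\mathbf{e}_a-\tau\mathbf{e}_b+\tau\mathbf{e}_c-\mathbf{e}_d$.
Then $\mathbf{w}^TG\mathbf{w}=2\tau(\tau^2-\tau-1)=0$, so
$G\mathbf{w}=\mathbf{0}$. The coordinate at $x$ reads
\[
M_{xa}-M_{xd}=\tau\,(M_{xb}-M_{xc}).
\]
Since $\tau$ is irrational, both sides vanish.

(iv) Each edge of $F_{m,s,t}$ lies in a triangle or is a pendant edge. The
former are $(+)$-edges by (ii), and the latter can be made so by switching.
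Now apply Lemma~\ref{lm:F}.
\end{proof}

\begin{table}[!ht]
\centering
\begin{tabular}{r|l|l|l|c}
row & graph & $(-)$-edges & classes with at least two vertices & number\\ \hline
1 & $P_1$ & none & none & 1\\
2 & $P_2$ & $12$ & $\{1,2\}$ & 1\\
3 & $P_3$ & $12,23$ & $\{1,2,3\}$ & 1\\
4 & $P_4$ & $12,23,34$ & $\{1,2,3,4\}$ & $1^*$\\
5 & $P_4$ & $12,23$ & $\{1,2,3\}$ & 1\\
6 & $P_4$ & $23$ & (a) $\{2,3\}$ & 1\\
  &       &      & (b) $\{2,3\},\{1,4\}$ & $1^*$\\
7 & $C_4$ & $12$ & $\{1,2\}$ & 1\\
8 & $C_4^+$ & $12$ & $\{1,2\}$ & $1^*$\\
9 & $C_5$ & $12,23$ & $\{1,2,3\}$ & $1^*$\\
10 & $C_5$ & $12,34$ & $\{1,2\},\{3,4\}$ & $1^*$\\ \hline
11 & $F_{2,1,1}$ & none & a matching of non-edges & 2\\
12 & $C_5$ & none & a matching of non-edges & 3\\
13 & gem & none & a matching of non-edges & 4\\
14 & $F_{1,2,2}$ & none & a matching of non-edges & 3\\
15 & wheel & none & a matching of non-edges & $3^*$\\
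16 & $F_{1,2,3}$ & none & a matching of non-edges & $3^*$\\
17 & sun & none & see \eqref{eq:sun} & $7^*$
\end{tabular}
\caption{Seventeen edge-signed graphs and their admissible partitions, counted
up to automorphism. Matchings may be empty. Stars mark the partitions that
give maximal Hoffman graphs.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:signed}
Let $\s$ be a connected edge-signed graph with an admissible partition and
with $\lm(\s)\ge-\tau$. Then $\s$ is a $\mathcal{Q}$-graph or one of the
edge-signed graphs in Table~\ref{tab}.
\end{theorem}

\begin{proof}
The labels (i)--(iv) refer to Lemma~\ref{lm:rules}. It suffices to show that
the underlying graph $\Gamma$ is
\begin{itemize}
\item[(A)] a path with at most four vertices,
\item[(B)] a clique of size at least three, possibly with pendant vertices
attached to distinct vertices of the clique, or
\item[(C)] one of the graphs in rows 7--17.
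\end{itemize}
Indeed, a signed path in (A) is a $\mathcal{Q}$-graph or occurs in rows 1--6.
In (B), (ii) makes $\s$ a $\mathcal{Q}$-graph. In (C), (ii) says that a
$4$-cycle has one $(-)$-edge, a $5$-cycle has none or two, and a triangle has
none. This leaves exactly the signs in the table.

\medskip\noindent
\emph{Case 1: $\Gamma$ has an induced path $abcd$.}
By (iii), the other vertices fall into four sets $U$, $X$, $Y$, $W$, whose
neighbors on the path are $\{a,b,c,d\}$, $\{a,d\}$, $\{b,c\}$, $\emptyset$,
respectively. By (i), $Y$ is a clique and no edge joins $U$ to $W$; the claws
would be centered at $b$ and in $U$. Moreover $|U|\le1$. For if $u,u'\in U$
are adjacent, then $\{u,u'\},\{d\},\{a,b\}$ form $F_{2,1,2}$. If they are not,
then every edge of the induced $4$-cycle $audu'$ lies in a triangle, contrary
to (ii).

Suppose that $x\in X$. Each edge of the induced $5$-cycle $abcdx$ is the
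middle edge of an induced $P_4$. By (iii), a vertex outside the cycle is
adjacent to all or none of its vertices, and so lies in $U$ or $W$. By
connectivity, $W$ is empty. Hence $\Gamma$ is $C_5$ or the wheel.

Now let $X=\emptyset$. If $w\in W$ is adjacent to $y\in Y$, then $abyw$ is an
induced path. By (iii), $w$ has the same neighbors off this path as $a$,
namely the vertices of $U$. Since $w$ has no neighbor in $U$, it follows that
$U=\emptyset$ and that $y$ is the only neighbor of $w$. By connectivity, every
vertex of $W$ is of this kind.

If $U=\emptyset$, then all vertices outside the clique $\{b,c\}\cup Y$ are
pendant. By (i) they are attached to distinct vertices, so (A) or (B) holds.
If $U=\{u\}$, then $W=\emptyset$. No $y\in Y$ is adjacent to $u$, or else
$\{u,b\},\{a\},\{c,y\}$ form $F_{2,1,2}$. Nor can $Y$ contain two vertices
$y,y'$, or else $\{b,c\},\{u\},\{y,y'\}$ form $F_{2,1,2}$. Hence $\Gamma$ is
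the gem or the sun.

\medskip\noindent
\emph{Case 2: $\Gamma$ has no induced $P_4$.}
If $\Gamma$ is complete, then (A) or (B) holds. Otherwise choose an induced
path $azc$. If $\Gamma$ has an induced $4$-cycle, choose the path on that
cycle so that $az$ is its $(-)$-edge. Let $Z$ be the set of common neighbors
of $a$ and $c$. Let $L$ consist of $a$ and its neighbors outside $Z$, and let
$R$ consist of $c$ and its neighbors outside $Z$.

Since there is no induced $P_4$, each vertex of $Z$ is adjacent to all of
$L\cup R$, and no edge joins $L$ to $R$. Then $L$ and $R$ are cliques, as
there is no claw at $z$. A vertex $w$ outside $L\cup Z\cup R$ has no neighbor
in $Z$, by (i). It has no neighbor $a'\in L$, since $wa'zc$ would be an
induced path, and likewise none in $R$. By connectivity, there is no such $w$.

If $Z$ is a clique, then $\Gamma$ is some $F_{m,s,t}$, and (iv) gives (A),
(B), or (C). Otherwise $\Gamma$ has an induced $4$-cycle, so $az$ is a
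$(-)$-edge and lies in no triangle. Therefore $L=\{a\}$, and $z$ has no
neighbor in $Z$. As there is no claw at $a$, the set $Z\setminus\{z\}$ is a
clique. Let $m$ be its size and let $t=|R|$. Then $\Gamma-z=F_{m,1,t}$ and
$\Gamma-a=F_{t,1,m}$. By (iv), $m+t\le3$, so $\Gamma$ is $C_4$ or $C_4^+$.
\end{proof}

\begin{lemma}\label{lm:converse}
Each edge-signed graph in Table~\ref{tab} has smallest eigenvalue at least
$-\tau$, and none is a $\mathcal{Q}$-graph.
\end{lemma}

\begin{proof}
The wheel has the eigenvalues $1\pm\sqrt6$, together with the eigenvalues
$\tau-1$ and $-\tau$ of $C_5$. After switching, rows 1--6 and 9--13 are
subgraphs of it. Lemma~\ref{lm:F} covers rows 14 and 16. The matrix of the sun
is $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)\otimes(J_3-I_3)$,
where $J_3$ is the all-ones matrix. Its eigenvalues are the products of
$\tau$ or $1-\tau$ with $2$ or $-1$, and the smallest is $-\tau$. In row 8,
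which contains row 7, the subspaces spanned by
\[
\{\mathbf{e}_1-\mathbf{e}_3,\ \mathbf{e}_2\},\qquad
\{\mathbf{e}_4-\mathbf{e}_5\},\qquad
\{\mathbf{e}_1+\mathbf{e}_3,\ \mathbf{e}_4+\mathbf{e}_5\}
\]
are invariant. They give the eigenvalues $\pm\sqrt2$, $-1$, and
$(1\pm\sqrt{17})/2$, all greater than $-\tau$.

A path that is a $\mathcal{Q}$-graph has a $(+)$-edge meeting all its other
edges, which rules out rows 1--6. The remaining graphs are not complete and
have no pendant vertex.
\end{proof}

\subsection{Special graphs and $(-1-\tau)$-irreducibility}

\begin{lemma}\label{lm:heavy}
Let $\Ho$ be a fat Hoffman graph with $\lm(\Ho)\ge-1-\tau$. Then every slim
vertex is light or heavy. If a component $W$ of $\s(\Ho)$ contains a heavy
vertex, then $\langle W\rangle$ is $\Ho_{\rm II}$, $\Ho_{\rm XVI}$, or
$\Ho_{\rm XVII}$.
\end{lemma}

\begin{proof}
Put $B=B(\Ho)$. The matrix $G=B+(1+\tau)I$ is positive semidefinite, with
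$G_{xx}=1+\tau-|N^f(x)|$. Hence $x$ is light with $G_{xx}=\tau$, or heavy with
$G_{xx}=\tau^{-1}$.

Let $u\in W$ be heavy. If $W=\{u\}$, we have $\Ho_{\rm II}$. Otherwise
$\epsilon=B_{uv}\ne0$ for some $v\ne u$. From
$1\le\epsilon^2\le G_{uu}G_{vv}\le1$ we see that $v$ is light and
$\epsilon=\pm1$. The vector $\mathbf{w}=\tau\mathbf{e}_u-\epsilon\mathbf{e}_v$
satisfies $\mathbf{w}^TG\mathbf{w}=0$, so $\tau B_{xu}=\epsilon B_{xv}$ for
every other slim vertex $x$. Since $\tau$ is irrational, both sides vanish.
Thus $W=\{u,v\}$, and $\langle W\rangle$ is $\Ho_{\rm XVI}$ if $\epsilon=1$
and $\Ho_{\rm XVII}$ if $\epsilon=-1$.
\end{proof}

\begin{prop}\label{p:red}
Let $\Ho$ be a fat indecomposable Hoffman graph with $\lm(\Ho)\ge-1-\tau$.
Then $\Ho$ is $(-1-\tau)$-reducible if and only if $\Ho$ is light and
$\s(\Ho)$ is a $\mathcal{Q}$-graph. In that case, adding a fat vertex whose
neighborhood is the core gives a Hoffman graph that decomposes into copies of
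$\Ho_{\rm II}$, $\Ho_{\rm XVI}$, and $\Ho_{\rm XVII}$.
\end{prop}

\begin{proof}
Let $\Ho$ be light and let $\s(\Ho)$ be a $\mathcal{Q}$-graph with core $K$.
The new fat vertex makes the vertices of $K$ heavy, and removes precisely the
edges inside $K$ from the special graph. Each component now consists of a
vertex of $K$ and its pendant neighbor, if any. This is the stated
decomposition. Since $|K|\ge2$, the graph $\Ho$ is $(-1-\tau)$-reducible.

Conversely, let $\Ho'$ be as in the definition of reducibility. Replacing
$\Ho'$ by its subgraph $\langle V^s(\Ho)\rangle$, we may assume that it arises
from $\Ho$ by adding fat vertices. We still have $\lm(\Ho')\ge-1-\tau$, and
$\s(\Ho')$ is disconnected. Write $B=B(\Ho)$ and $B'=B(\Ho')$. Since $\s(\Ho)$
is connected, these matrices differ off the diagonal. So the neighborhood $K$
of some new fat vertex has at least two elements.

Apply Lemma~\ref{lm:heavy} to $\Ho'$. Each $x\in K$ is light in $\Ho$ and
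heavy in $\Ho'$, so it has no other new neighbor. Hence
\[
B_{xy}=B'_{xy}+1=1\quad(y\in K,\ y\ne x),\qquad
B_{xy}=B'_{xy}\quad(y\notin K).
\]
Suppose that $y\notin K$ and $B_{xy}\neq0$. Then $\{x,y\}$ is a component of
$\s(\Ho')$, and $y$ is light in $\Ho'$, so row $y$ is the same in $B$ and
$B'$. Thus in $\s(\Ho)$, the only neighbor of $y$ is $x$, and the only
neighbor of $x$ outside $K$ is $y$. By connectivity, every slim vertex outside
$K$ is such a $y$. So $\Ho$ is light and $\s(\Ho)$ is a $\mathcal{Q}$-graph
with core $K$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:39}
Up to isomorphism, there are exactly $39$ fat $(-1-\tau)$-irreducible Hoffman
graphs. They are $\Ho_{\rm II}$, $\Ho_{\rm XVI}$, $\Ho_{\rm XVII}$, and the
$36$ light Hoffman graphs given by Table~\ref{tab} and Lemma~\ref{lm:light}.
\end{theorem}

\begin{proof}
Irreducible graphs are indecomposable. By Lemma~\ref{lm:heavy} and
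Proposition~\ref{p:red}, those that are fat but not light are exactly the
three named graphs. For a light $\Ho$ we have $\lm(\Ho)=\lm(\s(\Ho))-1$. So by
Theorem~\ref{thm:signed}, Lemma~\ref{lm:converse}, and
Proposition~\ref{p:red}, it is $(-1-\tau)$-irreducible exactly when $\s(\Ho)$
is in the table. By Lemma~\ref{lm:light}, it remains to count admissible
partitions up to automorphism.

In rows 1--10, each component formed by the $(-)$-edges, single vertices
included, lies within a class. Any two of these components are joined by a
$(+)$-edge, except for $\{1\}$ and $\{4\}$ in row 6. This gives $11$
partitions.

In rows 11--17, the admissible partitions are the partitions into independent
sets. In rows 11--16 these sets have size at most two, so we count matchings
in the complement. Apart from isolated vertices, the complements are
\[
K_2,\quad C_5,\quad P_4,\quad K_{2,2},\quad C_5,\quad K_{2,3}.
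\]
Up to automorphism a matching is determined by its size, except that $P_4$ has
two kinds of edges. The counts are $2,3,4,3,3,3$, with sum $18$.

The non-adjacent pairs of the sun are $v_iv_j$ and $u_iv_i$. According as the
largest number of the $v_i$ in one class is one, two, or three, the classes
with at least two vertices are, up to symmetry,
\begin{equation}\label{eq:sun}
\begin{array}{l}
\{u_i,v_i\}\text{ for }1\le i\le k,\text{ where }k\in\{0,1,2,3\};\\
\{v_1,v_2\},\text{ with or without }\{u_3,v_3\};\\
\{v_1,v_2,v_3\}.
\end{array}
\end{equation}
These $7$ partitions are inequivalent, and $11+18+7=36$.
\end{proof}

\begin{theorem}\label{thm:line}
Let $\mathcal{H}$ consist of $\Ho_{\rm XVI}$, $\Ho_{\rm XVII}$, and the $18$
light Hoffman graphs starred in Table~\ref{tab}.
\begin{itemize}
\item[{\rm (i)}] These $20$ graphs are the maximal ones, under taking
subgraphs, among the $39$ graphs of Theorem~\ref{thm:39}.
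\item[{\rm (ii)}] Every fat Hoffman graph with smallest eigenvalue at least
$-1-\tau$ is an $\mathcal{H}$-line graph.
\item[{\rm (iii)}] Statement {\rm (ii)} fails for every proper subset of
$\mathcal{H}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Clearly $\Ho_{\rm II}$ lies in $\Ho_{\rm XVI}$. Rows 1--3 lie in row 4,
row 5 in row 9, row 6(a) in row 10 (on the vertices $5,1,2,3$), and row 7 in
row 8. By adding singleton classes, each graph in rows 11--13 extends to one
in row 15, and each graph in row 14 to one in row 16. Thus each of the $39$
graphs lies in a member of $\mathcal{H}$ \emph{whose additional slim vertices
are light}.

The graphs $\Ho_{\rm XVI}$ and $\Ho_{\rm XVII}$ are maximal, since neither
lies in the other or in a light graph. A starred graph could lie properly only
in a light graph with more slim vertices. For rows 15--17 there is none.
Rows 8--10 have a $(-)$-edge, while rows 15--17 do not. Row 4 is the only row
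with three $(-)$-edges. The signed path of row 6(b) occurs elsewhere only in
row 10, where its ends are in different classes.

(ii) Let $\Ho$ be such a graph, and decompose it along the components of
$\s(\Ho)$. To each $(-1-\tau)$-reducible summand add a new fat vertex as in
Proposition~\ref{p:red}. We obtain $\Ho'=\biguplus_i\Ho^i$, containing $\Ho$,
in which each $\Ho^i$ is one of the $39$ graphs. Enlarge each $\Ho^i$ to some
$\Go^i\in\mathcal{H}$ as in (i), using different new vertices for different
$i$. Form $\Go$ from the union of the $\Go^i$ by joining slim vertices $x$ of
$\Go^i$ and $y$ of $\Go^j$, for $i\ne j$, whenever they have a common fat
neighbor.

Such $x$ and $y$ have at most one common fat neighbor. If one of them is new,
this holds because it is light. If both belong to $\Ho'$, then so do their
common fat neighbors, and it follows from $B(\Ho')_{xy}=0$. In the latter case
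$x$ and $y$ are adjacent in $\Go$ exactly when they are adjacent in $\Ho'$.
Hence $\Go=\biguplus_i\Go^i$, and $\Go$ contains $\Ho'$ as a subgraph.

(iii) Suppose that $\Ho\in\mathcal{H}$ is a subgraph of $\biguplus_i\Go^i$
with all $\Go^i\in\mathcal{H}$. By irreducibility, all slim vertices of $\Ho$
lie in one summand, which therefore contains $\Ho$. By maximality, that
summand is isomorphic to $\Ho$.
\end{proof}

\begin{remark}\label{rem:count}
The numbers of graphs with at most two, three, four, and five slim vertices in
Theorem~\ref{thm:39} are $5$, $1$, $7$, and $13$, as in \cite{MST}. For six
slim vertices, \cite[Figure~10]{MST} lists $11$ graphs, grouped by special
graph into families of sizes $3$, $5$, and $3$. The wheel, the sun, and
$F_{1,2,3}$ in fact give families of sizes $3$, $7$, and $3$. This comparison
of counts shows that two graphs are missing, and places them among the seven
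in \eqref{eq:sun}. All seven are maximal. So, by Theorem~\ref{thm:line}\,(iii),
the two graphs must be added both to the list of $37$ and to the set of $18$
in \cite{MST}.
\end{remark}

\end{document}
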